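# A short proof of the Ma–Qiu theorem on cliques in $H$-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Qiu proved that if $\chi(H)=r+1>m\ge2$, then the maximum number of copies of $K_m$ in an $n$-vertex $H$-free graph exceeds the number in the Turán graph by $\operatorname{biex}(n,H)\cdot\Theta(n^{m-2})$. We give a short, self-contained proof. It uses no regularity lemma, removal lemma or stability theorem, and it never constructs an approximate $r$-partition of the graph.

## 1. Introduction

Let $k_j(G)$ be the number of copies of $K_j$ in $G$. Let $T_r(n)$ be the complete $r$-partite graph on $n$ vertices with parts as equal as possible. Write $\operatorname{ex}(n,K_m,H)$ for the maximum of $k_m(G)$ over $n$-vertex $H$-free graphs $G$.

Suppose $\chi(H)=r+1$. The *decomposition family* $\mathcal F_H$ consists of the bipartite graphs obtained by deleting $r-1$ colour classes from a proper $(r+1)$-colouring of $H$. Let $\operatorname{biex}(n,H)$ be the maximum number of edges in an $n$-vertex graph containing no member of $\mathcal F_H$.

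We prove the main theorem of Ma and Qiu [11, Theorem 1.2] in the following quantitative form.

**Theorem.** *For every $r\ge2$ there is $\gamma=\gamma(r)\in(0,1)$ with the following property. Let $H$ have $h$ vertices and chromatic number $r+1$, let $2\le m\le r$, and let $n\ge (rh)^2\gamma^{-h^r}$. Then*
$$
\frac{\operatorname{biex}(n,H)\,n^{m-2}}{2(2r)^m}
\;\le\;\operatorname{ex}(n,K_m,H)-k_m(T_r(n))
\;\le\;2\gamma^{-h^r}\operatorname{biex}(n,H)\,n^{m-2}.
$$

There is no additional error term, so the result is exact when $\operatorname{biex}(n,H)=0$.

### Previous work

The case $H=K_{r+1}$ is due to Zykov [14] and Erdős [7]. Simonovits [13] proved the exact result for $m=2$ and edge-critical $H$. Alon and Shikhelman [3] proved that $\operatorname{ex}(n,K_m,H)=k_m(T_r(n))+o(n^m)$.

Ma and Qiu first establish a stability theorem for clique counts, using the regularity and embedding lemmas, a theorem of Eckhoff and Erdős–Simonovits stability. They then analyse the resulting partition, controlling its part sizes, exceptional vertices, cross-degrees and internal edges. Liu [10] gave a shorter proof of the stability step using the removal lemma. Gerbner [9] extended the upper bound to other counted graphs, assuming stability and again analysing the partition. All proofs of the full theorem that I know follow this two-stage plan.

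### What is new

The contribution is a proof that needs neither stage. We define *heavy* edges by a local count and prove two facts:

1. A graph with no heavy edge has at most $k_m(T_r(n))$ copies of $K_m$ (Lemma 2).
2. An $H$-free graph has $O(\operatorname{biex}(n,H))$ heavy edges (Lemma 3).

Deleting the heavy edges gives the upper bound. All graphs $H$ are treated at once, and no outside theorem is invoked. For fixed $r$, the constant and the threshold for $n$ are both $\exp(O(h^r))$.

### Sources of the ideas

Lemma 1 is a form of an inequality of Bollobás [4], proved by Zykov's symmetrization.

Lemma 2 is a variant of a theorem of Bollobás and Nikiforov [6]: if $k_m(G)>k_m(T_r(n))$, then some edge lies in $\Omega(n^{r-1})$ copies of $K_{r+1}$. Their proof uses the Moon–Moser inequalities and a stability theorem. We instead apply Lemma 1 twice, once inside neighbourhoods. Step 2 of our proof and the deletion of low-degree vertices adapt arguments used for edge counts by Bollobás and Nikiforov [5] and by Nikiforov [12]. The configurations that define heavy edges also occur in [12].

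Lemma 3 combines a convexity argument going back to Erdős [8] with a double count in the spirit of Allen [1] and of [11, Claim 4.2]. The lower bound is the known construction from [2, 11].

## 2. Symmetrization

**Lemma 1.** *Let $1\le j\le q$. Every graph $G$ on $n\ge 1$ vertices satisfies*
$$
k_j(G)\le k_j(T_q(n))+\lambda\,k_{q+1}(G),\qquad\text{where }\ \lambda=(2q+2)^{q+1}n^{j-q-1}.
$$

*Proof.* Call two vertices *twins* if they have the same neighbourhood. Twin classes are independent sets, and two classes are joined either completely or not at all. Among the $n$-vertex graphs maximizing $\Phi=k_j-\lambda k_{q+1}$, choose $G$ with the fewest twin classes. It suffices to show that $\Phi(G)\le k_j(T_q(n))$.

Take two classes and vary their sizes $a,b\ge0$, keeping $a+b$ fixed. A clique meets each class at most once, so
$$
\Phi=\alpha+\beta a+\beta' b+\delta ab \tag{1}
$$
with coefficients independent of $a$ and $b$. If $\delta\le0$, then (1) is convex in $a$ and attains its maximum at $a=0$ or $b=0$. This gives a maximizer with fewer classes. Hence $\delta>0$, and in particular the two classes are joined.

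Thus $G$ is complete multipartite. It follows that $\beta=\beta'$, and maximality forces $|a-b|\le1$. So $G=T_p(n)$ for some $p\le n$.

On complete multipartite graphs, each $k_i$ has the form (1) with $\beta=\beta'$ and $\delta\ge0$. Balancing two parts, one of which may be empty, therefore does not decrease $k_i$. Hence $k_i(T_p(n))$ is nondecreasing in $p$.

If $p\le q$, this gives $\Phi(G)\le k_j(T_q(n))$. If $p>q$, it gives
$$
k_{q+1}(G)\ge k_{q+1}(T_{q+1}(n))\ge\left(\frac{n}{2q+2}\right)^{q+1},
$$
so $\Phi(G)\le n^j-n^j=0$. ∎

## 3. Graphs with no heavy edge

Fix $r\ge2$. For an edge $uv$ of an $n$-vertex graph $G$, let $P(uv)$ be the set of sequences $(x_1,\dots,x_r)$ of pairwise adjacent vertices such that $x_1,\dots,x_{r-1}$ are adjacent to both $u$ and $v$. There is no further condition on $x_r$, which may even equal $u$ or $v$. Call $uv$ *heavy* if
$$
|P(uv)|>\gamma n^r.
$$

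**Lemma 2.** *The following holds if $\gamma=\gamma(r)>0$ is small enough. If $G$ has $n\ge1/\gamma$ vertices and no heavy edge, then $k_m(G)\le k_m(T_r(n))$ for $2\le m\le r$. Equality is possible only if $G$ is $K_{r+1}$-free.*

*Proof.* Put $\varepsilon=1/(3r^4)$ and take $\gamma<\varepsilon^r$. Implied constants in this proof depend only on $r$, and not on $\gamma$. Write $G_v$ for the graph induced by the neighbourhood $N(v)$. Let $L$ be the set of vertices of degree at most
$$
D=\lfloor(1-2\varepsilon)(1-1/r)n\rfloor .
$$

**Step 1. Every vertex $v$ satisfies $k_r(G_v)\le\sqrt\gamma\,n^r$.**

For an ordered $(r-1)$-clique $Q$ of $G_v$, let $f(Q)$ be its number of common neighbours in $G_v$. If $u$ and $x$ are two such neighbours, possibly equal, then $(Q,x)\in P(uv)$. By Cauchy–Schwarz,
$$
k_r(G_v)^2\le\Big(\sum_Q f(Q)\Big)^2\le n^{r-1}\sum_Q f(Q)^2\le n^{r-1}\sum_{u\in N(v)}|P(uv)|\le\gamma n^{2r}.
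$$

**Step 2. If $|L|\le\varepsilon n$, then $G-L$ is $K_{r+1}$-free.**

Put $b=1/r+2\varepsilon$. A vertex outside $L$ has at most $bn$ non-neighbours, counting itself. Suppose that $v_0,\dots,v_r$ form a clique outside $L$. Choose sets $M_i$ with
$$
V(G)\setminus N(v_i)\subseteq M_i\subseteq V(G),\qquad n/r\le|M_i|\le bn.
$$
By inclusion–exclusion,
$$
\sum_{i<j}|M_i\cap M_j|\ge\sum_i|M_i|-n\ge n/r.
$$
There are at most $r^2$ pairs, so $|M_i\cap M_j|\ge n/r^3$ for some $i<j$. For this pair, $|M_i\cup M_j|\le(2b-r^{-3})n$.

Choose $x_1,\dots,x_{r-1}$ in turn outside $L\cup M_i\cup M_j$, each adjacent to its predecessors. At each turn the number of choices is at least
$$
\big(1-\varepsilon-(2b-r^{-3})-(r-2)b\big)n=(r-1)\varepsilon n\ge\varepsilon n.
$$
Then choose a common neighbour $x_r$ of $x_1,\dots,x_{r-1}$, in at least $(1-(r-1)b)n\ge\varepsilon n$ ways. This shows that $|P(v_iv_j)|\ge\varepsilon^rn^r$. So $v_iv_j$ is heavy, a contradiction.

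**Step 3. Delete vertices of low degree.**

If $|L|\le\varepsilon n$, let $S=L$. Otherwise let $S$ consist of any $\lceil\varepsilon n\rceil$ vertices of $L$. Put $s=|S|$. In both cases
$$
k_{r+1}(G-S)\le\varepsilon^{-1}\sqrt\gamma\,s\,n^r.
$$
Indeed, the left side is zero in the first case, by Step 2, and at most $\sqrt\gamma\,n^{r+1}$ in the second, by Step 1. Since $n-s\ge n/2$, Lemma 1 gives
$$
k_m(G-S)\le k_m(T_r(n-s))+O(\sqrt\gamma)\,s\,n^{m-1}. \tag{2}
$$

Put $c=\binom{r-1}{m-1}r^{-(m-1)}$. For $v\in S$, add isolated vertices to $G_v$ until it has $D$ vertices, and apply Lemma 1 with $(j,q)=(m-1,r-1)$. By Step 1, the number of copies of $K_m$ containing $v$ is
$$
\begin{aligned}
k_{m-1}(G_v)&\le k_{m-1}(T_{r-1}(D))+O(\sqrt\gamma)\,n^{m-1}\\
&\le\big(c(1-2\varepsilon)^{m-1}+O(\sqrt\gamma)\big)n^{m-1}.
\end{aligned}\tag{3}
$$
Here and in (4), rounding errors are absorbed because $1/n\le\gamma$.

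On the other hand, $T_r(n)$ arises from $T_r(n-s)$ by adding $s$ vertices one at a time. Each creates at least $\binom{r-1}{m-1}\lfloor(n-s)/r\rfloor^{m-1}$ copies of $K_m$. As $s\le\lceil\varepsilon n\rceil$,
$$
k_m(T_r(n))-k_m(T_r(n-s))\ge\big(c(1-\varepsilon)^{m-1}-O(\sqrt\gamma)\big)s\,n^{m-1}. \tag{4}
$$

Now $k_m(G)\le k_m(G-S)+\sum_{v\in S}k_{m-1}(G_v)$. Combining this with (2), (3) and (4) yields
$$
k_m(T_r(n))-k_m(G)\ge\Big[c(1-\varepsilon)^{m-1}-c(1-2\varepsilon)^{m-1}-O(\sqrt\gamma)\Big]s\,n^{m-1}.
$$
For small enough $\gamma$ the bracket is positive for every $2\le m\le r$, which proves the inequality. Equality forces $s=0$. Then $L$ is empty, and $G$ is $K_{r+1}$-free by Step 2. ∎

From now on, fix $\gamma$ as in Lemma 2.

## 4. An $H$-free graph has few heavy edges

**Lemma 3.** *Let $H$ have $h$ vertices and chromatic number $r+1$, and put $p=\gamma^{h^r}$. An $H$-free graph $G$ on $n\ge(rh)^2/p$ vertices has at most $(2/p)\operatorname{biex}(n,H)$ heavy edges.*

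*Proof.* Sample $r$ lists $X_1,\dots,X_r$ of $h$ vertices each, with all $rh$ entries uniform and independent. Say that the sample *captures* an edge $uv$ if its entries are distinct and
$$
X_1\times\dots\times X_r\subseteq P(uv).
$$

*Every sample captures at most $\operatorname{biex}(n,H)$ edges.* Otherwise the graph on $V(G)$ formed by the captured edges contains some $F\in\mathcal F_H$. Since at least one edge is captured, $X_1,\dots,X_r$ are disjoint $h$-sets, completely joined to one another.

Let $W$ be the common neighbourhood of $X_1\cup\dots\cup X_{r-1}$. It contains both ends of every captured edge. It also contains $X_r$, so $|W|\ge h$, and there is room in $W$ for any isolated vertices of $F$. Hence $G[W]$ contains $F$. Placing the other $r-1$ colour classes of $H$ in $X_1,\dots,X_{r-1}$ gives a copy of $H$, a contradiction.

*Every heavy edge $uv$ is captured with probability at least $p/2$.* Let $x_i$ be the first entry of $X_i$. For $0\le i\le r$, let $E_i$ be the event
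$$
X_1\times\dots\times X_i\times\{x_{i+1}\}\times\dots\times\{x_r\}\subseteq P(uv).
$$
Then $\Pr(E_0)>\gamma$. For $i\ge1$, condition on all lists except $X_i$, and let $Z$ be the conditional probability of $E_{i-1}$. The event $E_i$ imposes on each of the $h$ independent entries of $X_i$ the condition that $E_{i-1}$ imposes on $x_i$. By convexity,
$$
\Pr(E_i)=\mathbb E[Z^h]\ge(\mathbb EZ)^h=\Pr(E_{i-1})^h.
$$
Thus $\Pr(E_r)\ge p$. The probability of a repeated entry is at most $\binom{rh}{2}/n\le p/2$, which proves the claim.

The expected number of captured edges is therefore at least $p/2$ times the number of heavy edges, and at most $\operatorname{biex}(n,H)$. ∎

## 5. Proof of the Theorem

**Upper bound.** Let $G$ be an $n$-vertex $H$-free graph, and let $G'$ be obtained by deleting all its heavy edges. Deleting edges can only shrink the sets $P(uv)$, so $G'$ has no heavy edge. Each deleted edge lies in at most $n^{m-2}$ copies of $K_m$. By Lemmas 3 and 2,
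$$
\begin{aligned}
k_m(G)&\le k_m(G')+2\gamma^{-h^r}\operatorname{biex}(n,H)\,n^{m-2}\\
&\le k_m(T_r(n))+2\gamma^{-h^r}\operatorname{biex}(n,H)\,n^{m-2}.
\end{aligned}
$$

**Lower bound.** Let $V_1,\dots,V_r$ be the parts of $T_r(n)$. Split $V_1$ into sets $A$ and $B$, each of size at least $n/(4r)$. On the same $n$ vertices, place a uniformly random relabelling $J$ of an $\mathcal F_H$-free graph with $\operatorname{biex}(n,H)$ edges. Each edge lands between $A$ and $B$ with probability $|A||B|/\binom n2\ge1/(8r^2)$. Fix an outcome with at least $\operatorname{biex}(n,H)/(8r^2)$ such edges, and add these edges to $T_r(n)$.

The sets $A,B,V_2,\dots,V_r$ form a proper $(r+1)$-colouring of the resulting graph. A copy of $H$ would inherit this colouring, and its part in $A\cup B$ would be a member of $\mathcal F_H$ contained in $J$. So the graph is $H$-free.

Each added edge forms a new $K_m$ with any choice of one vertex from each of $m-2$ fixed parts other than $V_1$. These cliques are all distinct, and their number is at least
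$$
\frac{\operatorname{biex}(n,H)}{8r^2}\left(\frac n{2r}\right)^{m-2}=\frac{\operatorname{biex}(n,H)\,n^{m-2}}{2(2r)^m}.
$$
This completes the proof. ∎

## 6. Uniqueness for edge-critical graphs

The uniqueness statement [11, Corollary 1.3] also follows. Here, and only here, we quote a result: for $n\ge r\ge m\ge2$, the graph $T_r(n)$ is the unique $n$-vertex $K_{r+1}$-free graph with the most copies of $K_m$ [14, 7].

**Corollary.** *In the setting of the Theorem, suppose that $\chi(H-xy)=r$ for some edge $xy$. Then $T_r(n)$ is the unique $n$-vertex $H$-free graph with the most copies of $K_m$.*

*Proof.* In an $r$-colouring of $H-xy$, the vertices $x$ and $y$ have the same colour. Giving $x$ a new colour shows that $\mathcal F_H$ contains a graph with exactly one edge, so $\operatorname{biex}(n,H)=0$. By Lemma 3, an $n$-vertex $H$-free graph has no heavy edge. Since $T_r(n)$ is $H$-free, an extremal graph attains equality in Lemma 2. It is therefore $K_{r+1}$-free, and so it is $T_r(n)$. ∎

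This exact case is the reason for the last vertex $x_r$ in the definition of $P(uv)$. Counting only copies of $K_{r+1}$ on an edge would not suffice in Lemma 3. For example, $n-2$ triangles sharing an edge form a $C_5$-free graph, although $\operatorname{biex}(n,C_5)=0$.
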